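# A Short Proof of the Capacity Characterization for the State-Dependent Gaussian MAC with a Helper

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the two-user Gaussian multiple access channel (MAC) with an additive Gaussian state that only a helper observes, noncausally. The first main theorem of Sun's dissertation identifies segments of the capacity boundary of this channel and, for some parameters, the whole capacity region. We give a short, self-contained proof of that result.

For achievability, we let the helper's codeword generate the state, which turns the system into an ordinary three-user Gaussian MAC without state. The inequality $1/x\ge 2-x$ then carries reliability back to the true channel. The converse is one entropy computation on whole blocks. The proof uses no typical sets, covering or packing lemmas, discrete memoryless channel, or quantization.

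## 1 Introduction

Costa [4] showed that Gaussian interference costs no rate when the transmitter knows it in advance. The problem is harder when one node knows the interference and other nodes hold the messages. Sun [1, Chapter 2] and Sun, Duan, Liang, Khisti and Shamai [2] characterized the capacity of such a channel over a wide range of parameters. This paper reproves Theorems 1 and 2 of [1]. The later chapters of [1] concern a different model, the interference channel, and are not treated here.

### 1.1 Motivation

The achievability proof in [1] starts from a discrete memoryless channel. The helper searches a codebook for a word that is jointly typical with the state, the receiver decodes by joint typicality, and the resulting region is evaluated at a Gaussian distribution.

Written out in full, this route needs covering and packing lemmas and two further arguments. First, the selected index depends on the entire codebook, so the competing codewords are not independent of the output, and the standard packing lemma does not apply directly [9]. Second, passing from finite alphabets to Gaussian variables requires quantization and a limiting argument [10].

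Both difficulties disappear if the codeword is chosen first and the state is generated from it. The helper is then just a third user with an independent message.

### 1.2 Related Work

Coding with a noncausally known state goes back to Gel'fand and Pinsker [3] and Costa [4]. Mallik and Koetter [5] studied the helper problem using lattices; see also [7]. The Gaussian test channel that we use is the generalized dirty paper coding distribution of Kotagiri and Laneman [6]. The outer bound and the parameter choices that meet it are taken from [1, 2], and our converse condenses the entropy argument given there. Yang, Liang, Shamai and Poor [8] obtained further results for the case in which the helper has its own message.

The closest methods come from the soft-covering literature, which begins with Wyner [11] and Han and Verdú [12]. We take the likelihood encoder, and the idea of analyzing it through an idealized distribution with a virtual message, from Song, Cuff and Poor [13]. Yassaee, Aref and Gohari [14] use the same encoder for the Gel'fand–Pinsker channel and control its normalizing sum by Jensen's inequality. Our inequality (12) is a tangent-line form of that step. The threshold decoder is classical [15, 16]. These sources are cited for credit only, and no coding theorem is assumed below.

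### 1.3 Contributions and Organization

Our contribution is the reduction of the helper problem to a MAC without state, together with a one-line return to the true channel. The tools are the weak law of large numbers, Markov's and Fano's inequalities, and basic properties of entropy, including the Gaussian maximum entropy bound. We also verify two points that [1] states without a separate argument: the boundary segments have positive length, and the rate in the helper-limited case is strictly below the rate without state.

Section 2 gives the model, the bounds, the capacity theorems and the proofs. Section 3 concludes.

## 2 Helper-Assisted Communication over the Gaussian MAC

### 2.1 Channel Model

Logarithms are natural, $C(x)=\frac12\log(1+x)$, and $\phi_v$ is the density of $\mathcal N(0,vI_n)$. Over $n$ channel uses the receiver observes
$$Y=X_0+X_1+X_2+S+N\in\mathbb R^n,$$
where $S\sim\mathcal N(0,QI_n)$ and $N\sim\mathcal N(0,I_n)$. For $k=1,2$, the input $X_k$ is a function of a message $W_k$ that is uniform on $\lceil e^{nR_k}\rceil$ values. The helper's input $X_0$ is a function of $S$. The variables $W_1,W_2,S,N$ are independent, and $P_0,P_1,P_2,Q>0$.

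The power constraints are $\|X_k\|^2\le nP_k$ for $k=0,1,2$. Our codes always satisfy them, and our converse needs them only in expectation, so the results hold under either convention.

A rate pair is *achievable* if some sequence of codes recovers $(W_1,W_2)$ from $Y$ with average error probability tending to zero. The *capacity region* is the closure of the set of achievable pairs. To treat the three rate constraints together, we write
$$R_3=R_1+R_2,\qquad P_3=P_1+P_2 .$$

### 2.2 Outer and Inner Bounds

For $|\beta|\le\sqrt{P_0/Q}$, define
$$p=P_0-\beta^2Q,\qquad q=(1+\beta)^2Q,\qquad V=1+p+q,$$
$$F(\beta,P)=\frac12\log\frac{(1+p)(V+P)}{V}.$$
In the notation of [1], $p=P_0'$ and $\beta=\rho_{0S}\sqrt{P_0/Q}$.

**Proposition 1.** *Every pair in the capacity region satisfies*
$$R_k\le\min\Big\{\max_\beta F(\beta,P_k),\;C(P_k)\Big\},\qquad k=1,2,3.$$

*Proof.* See Section 2.4.1. ∎

Call a real pair $(\alpha,\beta)$ *admissible* if $|\beta|\le\sqrt{P_0/Q}$ and either $p>0$ or $\alpha=0$. For such a pair put
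$$t=1+\frac{\alpha^2Q}{p}\quad(t=1\text{ if }\alpha=0),\qquad \sigma^2=1+\frac{(1+\beta-\alpha)^2Q}{t},$$
$$f(\alpha,\beta,P)=\frac12\log\frac{V+P}{t\sigma^2},\qquad g(\alpha,\beta,P)=C\Big(\frac{P}{\sigma^2}\Big).$$
These are the functions $f$ and $g$ of [1], since their common denominator there is
$$pQ(\alpha-1-\beta)^2+p+\alpha^2Q=pt\sigma^2 .$$
At $p=\alpha=0$ the expressions in [1] read $0/0$, and ours give the limit as $p\downarrow0$ with $\alpha=0$. When $(\alpha,\beta)$ is fixed we write $f(P)$, $g(P)$, and $m(P)=\min\{f(P),g(P)\}$.

**Proposition 2.** *For any admissible $(\alpha,\beta)$, every pair of nonnegative rates with $R_k<m(P_k)$ for $k=1,2,3$ is achievable.*

*Proof.* See Section 2.4.2. ∎

### 2.3 Capacity Characterization

We first describe the shape of the inner bound. Suppose that $f(0)\ge0$. Then $m$ is strictly increasing and strictly concave, with $m(0)=0$. Hence
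$$0<m(P_1),\,m(P_2)<m(P_3)<m(P_1)+m(P_2).$$
By Proposition 2, the capacity region contains the pentagon
$$\{(R_1,R_2)\ge0:\ R_k\le m(P_k),\ k=1,2,3\},\tag{1}$$
and this pentagon has a side of positive length on each line $R_k=m(P_k)$. If $m(P_k)$ equals the bound of Proposition 1, that side lies on the capacity boundary. We now fix $k$ and exhibit two choices of $(\alpha,\beta)$ for which this happens.

**First choice.** Let $\beta_k$ maximize $F(\cdot,P_k)$, and let $\alpha_k=(1+\beta_k)p/(1+p)$. This pair is admissible, and
$$t\sigma^2=1+\frac{qp}{(1+p)^2}+\frac{q}{(1+p)^2}=\frac{V}{1+p}.$$
Therefore $f(P)=F(\beta_k,P)$ for all $P$, and $f(0)=C(p)\ge0$. If
$$f(\alpha_k,\beta_k,P_k)\le g(\alpha_k,\beta_k,P_k),\tag{2}$$
then $m(P_k)=\max_\beta F(\beta,P_k)$, which meets Proposition 1.

This value is strictly below $C(P_k)$. To see this, write $e^{2F}=(1-q/V)(V+P)$. At $\beta=-1$ the function $q$ has a double zero, while $V=1+P_0+Q+2\beta Q$ has positive derivative. So $F$ has positive derivative there, and $\beta_k\ne-1$. It follows that $1+\beta_k-\alpha_k=(1+\beta_k)/(1+p)\neq0$, so $\sigma^2>1$ and $g(P_k)<C(P_k)$.

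**Second choice.** Suppose that some $\alpha$ with $|\alpha-1|\le\sqrt{P_0/Q}$ satisfies
$$p^2\ge\alpha^2Q\,(P_k+1-p),\qquad\text{where }p=P_0-(\alpha-1)^2Q.\tag{3}$$
Take $\beta=\alpha-1$. The pair is admissible, because $p=0$ forces $\alpha=0$ in (3). Now $\sigma^2=1$, $q=\alpha^2Q$ and $g(P)=C(P)$.

If $p>0$, then $t=1+q/p$, and
$$f(P)\ge g(P)\iff V+P\ge t(1+P)\iff p^2\ge q(P+1-p).$$
If $p=0$, then $V=t=1$ and $f=g$. In both cases (3) gives $f\ge g$ on all of $[0,P_k]$. Thus $f(0)\ge0$, and
$$m(P)=C(P)\qquad\text{for }0\le P\le P_k,\tag{4}$$
which again meets Proposition 1.

Let $\mathcal A_k$ be the set of parameters $(P_0,P_1,P_2,Q)$ that satisfy (2). Let $\mathcal C_k$ be the set for which (3) has a solution, and let $\mathcal B_k=(\mathcal A_k\cup\mathcal C_k)^c$. The sets $\mathcal A_k$ and $\mathcal C_k$ are disjoint, since the largest $R_k$ is below $C(P_k)$ on the first and equal to it on the second. We have proved the following.

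**Theorem 1** ([1, Theorem 1]). *For each $k=1,2,3$, the sets $\mathcal A_k,\mathcal B_k,\mathcal C_k$ partition the channel parameters.*

1. *On $\mathcal A_k$, the maximum of $R_k$ over the capacity region is $f(\alpha_k,\beta_k,P_k)$. This is less than $C(P_k)$, so the state cannot be fully canceled.*
2. *On $\mathcal C_k$, the maximum of $R_k$ is $C(P_k)$, as in the channel without state.*

*In both cases the maximum is attained along a boundary segment of positive length.*

As in [1], no assertion is made on $\mathcal B_k$.

A solution of (3) for $k=3$ is also a solution for $k=1,2$. By (4), the pentagon (1) then coincides with the outer bound $R_k\le C(P_k)$, $k=1,2,3$. This gives the full region.

**Theorem 2** ([1, Theorem 2]). *On $\mathcal C_3=\mathcal C_1\cap\mathcal C_2\cap\mathcal C_3$, the capacity region is the set of nonnegative pairs with*
$$R_1\le C(P_1),\qquad R_2\le C(P_2),\qquad R_1+R_2\le C(P_1+P_2).$$

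### 2.4 Technical Proofs

#### 2.4.1 Proof of Proposition 1

Consider codes whose error probability tends to zero. Subtracting the means of the inputs changes no entropy and increases no expected power, so we assume that the inputs are centered.

Let $X$ be $X_1$, $X_2$ or $X_1+X_2$ for $k=1,2,3$ respectively. Then $\mathbb E\|X\|^2\le nP_k$, and $X$ is independent of $Z=X_0+S+N$. For $k=1,2$, reveal the other message to the receiver. Fano's inequality gives
$$nR_k-o(n)\le I(X;X+Z)=h(X+Z)-h(Z).\tag{5}$$
Revealing $S$ as well gives $I(X;X+Z)\le I(X;X+N)\le nC(P_k)$.

For the other bound, let $\beta=\mathbb E\langle X_0,S\rangle/(nQ)$ and $X'=X_0-\beta S$. Then $S,X',N$ are orthogonal in $L^2$, and $\mathbb E\|X'\|^2\le np$. In particular $p\ge0$. Put $\lambda=(1+\beta)Q/V$. Since $Z=(1+\beta)S+X'+N$, we have
$$\tfrac1n\mathbb E\|X+Z\|^2\le V+P_k,$$
$$\tfrac1n\mathbb E\|S-\lambda Z\|^2\le\Big(\frac{1+p}{V}\Big)^2Q+\lambda^2(1+p)=\frac{Q(1+p)}{V}.$$
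Because $X_0$ is a function of $S$,
$$h(S)+h(N)=h(S,Z)\le h(Z)+h(S-\lambda Z).$$
Substituting this into (5) and applying the maximum entropy bound twice yields
$$nR_k-o(n)\le h(X+Z)+h(S-\lambda Z)-h(S)-h(N)\le nF(\beta,P_k).$$
Bound the right side by its maximum over $\beta$, divide by $n$, and let $n\to\infty$. ∎

#### 2.4.2 Proof of Proposition 2

The rate conditions are strict. For fixed $\alpha$ they are continuous in $p$, $\beta$ and the users' powers, regarded as separate variables. After a small perturbation we may therefore assume that $p>0$, that $p+\beta^2Q<P_0$, and that the conditions hold with powers $a_1,a_2$ in place of $P_1,P_2$, where $0<a_k<P_k$.

Take independent scalars $s\sim\mathcal N(0,Q)$, $x'\sim\mathcal N(0,p)$ and $\nu\sim\mathcal N(0,1)$. Set
$$u=x'+\alpha s,\qquad x_0=u+(\beta-\alpha)s=x'+\beta s .$$
Then $u$ has variance $pt$. Linear regression gives $s=\kappa u+d$, where $\kappa=\alpha Q/(pt)$ and $d\sim\mathcal N(0,Q/t)$ is independent of $u$. With $c=1+(1+\beta-\alpha)\kappa$,
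$$x_0+s+\nu=cu+\big[(1+\beta-\alpha)d+\nu\big].\tag{6}$$
The left side has variance $V$. The bracket has variance $\sigma^2$ and is independent of $u$. Hence $cu$ has variance $a_0=V-\sigma^2$.

Let $r_0=\frac12\log t+\delta$, $r_1=R_1$ and $r_2=R_2$. For $T\subseteq\{0,1,2\}$, write $r_T=\sum_{k\in T}r_k$ and $a_T=\sum_{k\in T}a_k$. Let $\mathcal T$ consist of the six sets $T$ that meet $\{1,2\}$. Since
$$C\Big(\frac{P}{\sigma^2}\Big)=g(P),\qquad C\Big(\frac{a_0+P}{\sigma^2}\Big)=f(P)+\frac12\log t,$$
the hypothesis says that, for small enough $\delta>0$,
$$r_T+\delta<C(a_T/\sigma^2)\qquad\text{for all }T\in\mathcal T.\tag{7}$$

**1. Codebook generation.** Draw all codewords independently. The helper has $L=\lceil e^{nr_0}\rceil$ words $U(j)\sim\mathcal N(0,ptI_n)$. User $k\in\{1,2\}$ has $\lceil e^{nr_k}\rceil$ words $\xi_k(w)\sim\mathcal N(0,a_kI_n)$. Put $\xi_0(j)=cU(j)$, so that $\xi_0(j)\sim\mathcal N(0,a_0I_n)$.

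**2. Encoding.** User $k$ sends $\xi_k(W_k)$. The helper computes
$$\ell_j=\frac{\phi_{Q/t}(S-\kappa U(j))}{\phi_Q(S)},\qquad \Lambda=\frac1L\sum_{j=1}^L\ell_j .$$
It draws $J=j$ with probability $\ell_j/(L\Lambda)$ and sends $X_0=U(J)+(\beta-\alpha)S$.

**3. Decoding.** For an index triple $w=(w_0,w_1,w_2)$ and $T\in\mathcal T$, let
$$\Gamma_T(w)=\frac{\phi_{\sigma^2}\big(Y-\sum_{k=0}^2\xi_k(w_k)\big)}{\phi_{\sigma^2+a_T}\big(Y-\sum_{k\notin T}\xi_k(w_k)\big)} .$$
The triple *passes* if $\Gamma_T(w)>e^{n(r_T+\delta)}$ for all $T\in\mathcal T$. The receiver outputs $(w_1,w_2)$ from the first passing triple, or a fixed pair if none passes.

Let $\mathcal G$ be the event that both messages are decoded correctly and all three inputs satisfy their power constraints. Let $\mathbb P$ be the law of the whole system, including the codebooks. We show that $\mathbb P(\mathcal G)\to1$.

**4. The system without state.** Define a second law $\widetilde{\mathbb P}$ by changing only how $(J,S)$ is generated. The index $J$ is uniform, and $S=\kappa U(J)+D$ with $D\sim\mathcal N(0,(Q/t)I_n)$. Here $J$, $D$, the messages, the noise and the codebooks are independent. By (6),
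$$Y=\xi_0(J)+\xi_1(W_1)+\xi_2(W_2)+N',\tag{8}$$
where $N'=(1+\beta-\alpha)D+N\sim\mathcal N(0,\sigma^2I_n)$ is independent of the indices and codebooks. This is an ordinary three-user Gaussian MAC, and the usual random coding argument applies.

Indeed, condition on the true triple $(J,W_1,W_2)$. The three inputs have i.i.d. entries with variances $p+\beta^2Q$, $a_1$ and $a_2$, and for the true triple $\log\Gamma_T$ is a sum of $n$ i.i.d. terms with mean $C(a_T/\sigma^2)$. By the law of large numbers and (7), the power constraints hold and the true triple passes with probability tending to one.

A triple $w$ with a wrong message differs from the true triple on exactly some $T\in\mathcal T$. Then $\sum_{k\in T}\xi_k(w_k)\sim\mathcal N(0,a_TI_n)$ is independent of $Y$ and of the words $\xi_k(w_k)$ with $k\notin T$. Averaging the numerator of $\Gamma_T(w)$ over this sum gives the denominator, so $\widetilde{\mathbb E}\,\Gamma_T(w)=1$. By Markov's inequality, $w$ passes with probability at most $e^{-n(r_T+\delta)}$. Each $T$ has at most $e^{nr_T}$ such triples, so some wrong message passes with probability at most $6e^{-n\delta}$. Therefore
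$$\widetilde{\mathbb P}(\mathcal G)\to1.\tag{9}$$

**5. Return to the true channel.** Given the codebooks, $(J,S)$ has density $\phi_Q(S)\ell_J/(L\Lambda)$ under $\mathbb P$ and density $\phi_Q(S)\ell_J/L$ under $\widetilde{\mathbb P}$. Everything else is generated in the same way, so
$$d\mathbb P/d\widetilde{\mathbb P}=1/\Lambda.\tag{10}$$

Let $\mathcal H=\{\ell_J\le Le^{-n\delta/2}\}$. Under $\widetilde{\mathbb P}$, the variable $\log\ell_J=\log\big(\phi_{Q/t}(D)/\phi_Q(S)\big)$ is a sum of $n$ i.i.d. terms with mean $\frac12\log t=r_0-\delta$. Hence $\widetilde{\mathbb P}(\mathcal H)\to1$.

Under $\widetilde{\mathbb P}$, given $(J,U(J),S)$, each other word $U(j)$ still has law $\mathcal N(0,ptI_n)$. Its ratio $\ell_j$ has conditional mean one, because $\kappa^2pt+Q/t=Q$. Thus
$$\widetilde{\mathbb E}[\mathbf 1_{\mathcal H}\Lambda]\le e^{-n\delta/2}+1.\tag{11}$$

Now $1/\Lambda\ge2-\Lambda$, so (9)–(11) give
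$$\mathbb P(\mathcal G)\ \ge\ \widetilde{\mathbb E}\big[\mathbf 1_{\mathcal G\cap\mathcal H}\,\Lambda^{-1}\big]\ \ge\ 2\,\widetilde{\mathbb P}(\mathcal G\cap\mathcal H)-\widetilde{\mathbb E}[\mathbf 1_{\mathcal H}\Lambda]\ \ge\ 1-o(1).\tag{12}$$

Finally, realize the helper's draw using an independent uniform seed. Under $\mathbb P$, the seed and the codebooks are independent of $(W_1,W_2,S,N)$. Some fixed value of them therefore gives $\mathcal G$ probability at least $\mathbb P(\mathcal G)$. Fix that value, and replace by zero any input that exceeds its power constraint. Nothing changes on $\mathcal G$, so we obtain deterministic codes that satisfy the power constraints and have vanishing error probability. ∎

## 3 Conclusions and Future Work

We have proved the capacity characterization of [1] for the MAC with a helper by comparing it with a Gaussian MAC without state. In that comparison the helper is a third user of rate $\frac12\log t$ and power $V-\sigma^2$, and the noise variance is $\sigma^2$. The bounds $g$ and $f$ are the ordinary MAC constraints that respectively omit and include this user.

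The argument says nothing new about the sets $\mathcal B_k$. It would be interesting to know whether a different virtual user, for instance one with several layers, can enlarge the inner bound there.
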